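\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem*{theorem}{Theorem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of Brendle's Alexandrov theorem]{A short proof of Brendle's Alexandrov theorem in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a two-page proof of Brendle's theorem on embedded constant mean curvature hypersurfaces in warped products, under the original hypotheses. We cut the enclosed region along one fixed slice and take a weighted harmonic extension with a Neumann condition on the cut. The divergence theorem shows that its weighted gradient is a Killing field, and the theorem follows. No analysis at the horizon is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$, and let $(N,g_N)$ be a closed connected manifold of dimension $n-1$ with $\Ric_N\ge(n-2)\rho\,g_N$ for a constant $\rho$. Let $h$ be a smooth positive function on $[0,\bar r)$, and put
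\[
M=N\times[0,\bar r),\qquad g=dr^2+h(r)^2g_N .
\]
The boundary $N\times\{0\}$ is called the horizon. Consider the following conditions.
\begin{itemize}
\item[(H1)] $h'(0)=0$ and $h''(0)>0$.
\item[(H2)] $h'>0$ on $(0,\bar r)$.
\item[(H3)] $K:=2h''/h-(n-2)(\rho-h'^2)/h^2$ is non-decreasing on $(0,\bar r)$.
\item[(H4)] $h''/h+(\rho-h'^2)/h^2>0$ on $(0,\bar r)$.
\end{itemize}

\begin{theorem}[Brendle {\cite[Theorem 1.1]{B}}]
Assume \textup{(H1)--(H3)}, and let $\Sigma$ be a closed, embedded, orientable hypersurface in $(M,g)$ with constant mean curvature. Then $\Sigma$ is umbilic. If \textup{(H4)} also holds, then $\Sigma$ is a slice $N\times\{r\}$ with $r\in(0,\bar r)$.
\end{theorem}

As in \cite[Section 3]{B}, $\Sigma$ is understood to be connected and to lie in $\{r>0\}$. A disconnected hypersurface is treated one component at a time. Contact with the horizon can also be allowed; see \S\ref{touch}.

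\subsection*{Previous proofs}
Two methods are known. In both, the delicate case is the one where $\Sigma$ encloses the horizon, because the weight $f=h'$ vanishes there.

Brendle \cite{B} proves a Heintze--Karcher inequality by flowing $\Sigma$ along geodesics of $f^{-2}g$. The horizon is at infinite distance in this metric. Its contribution is found through an asymptotic analysis of non-smooth level sets, using Greene--Wu smoothing. This method is developed further in \cite{WW,MS,BX}.

Li and Xia \cite{LX}, building on \cite{Re,Ro,QX}, gave an elliptic proof. They establish a weighted Reilly formula and solve a Dirichlet problem for $\Delta-\Delta f/f$ up to the horizon, with a specially chosen boundary value there. Fogagnolo and Pinamonti \cite{FP} replaced the Reilly formula by the divergence of a vector field with six terms. These are the simplest proofs we know of. Both require $\nabla^2f/f$ to extend continuously to the horizon (see the discussion in \cite{BFP}), and this does not follow from (H1)--(H4). For example, $h=1+r^2+r^3$ satisfies (H1)--(H4) with $N=S^{n-1}$, $\rho=1$ and $\bar r$ small, while $\nabla^2f(\partial_r,\partial_r)/f=h'''/h'$ is unbounded.

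By combining the two methods, Borghini, Fogagnolo and Pinamonti \cite{BFP} showed that (H4) is unnecessary when $\Sigma$ encloses the horizon.

\subsection*{What is new}
Our proof is elliptic, and its new point is that \emph{there is no need to approach the horizon}. We cut along one slice on which $hh''>h'^2$, which exists by (H1), and impose a homogeneous Neumann condition there. The cut then contributes a term of the favourable sign. This has three consequences.
\begin{enumerate}
\item The only analysis used is Dirichlet's principle with a smooth positive weight. There is no flow, cut locus, smoothing or limit. There is also no potential $\Delta f/f$, and hence no eigenvalue lemma, no boundary constant to choose and no extra regularity hypothesis.
\item Neither a Reilly formula nor a Heintze--Karcher inequality is needed. The one divergence identity we use is derived in three lines, and the two homology classes of $\Sigma$ are treated together.
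\item The removal of (H4) in \cite{BFP} follows in a few more lines (\S\ref{noH4}).
\end{enumerate}

Some ingredients are known. Step 1 below is Brendle's curvature computation. After a change of unknown, the interior equation in \eqref{bvp} and the tensor $E$ are those of \cite{LX}, and \eqref{div} is the divergence identity of \cite{FP}, with a shorter derivation. The inequality $hh''>h'^2$ says that the cut is convex for $f^{-2}g$. Convexity of this kind appears in \cite{LX}, and mixed boundary conditions are used in this way on the supporting wall in capillary problems \cite{WX,G}. To our knowledge they have not previously been used to remove the horizon.

\subsection*{Notation and standard facts}
For a closed hypersurface $\Gamma$ with unit normal $\nu$, put $A(e,e')=\langle\nabla_e\nu,e'\rangle$ and $H_\Gamma=\tr A$. We write $H=H_\Sigma$. For a vector field $Z$, let $\Div_\Gamma Z$ be the trace of $\nabla Z$ over the tangent space of $\Gamma$. We use the first variation formula and the Ricci identity:
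\begin{gather}
\int_\Gamma\Div_\Gamma Z=\int_\Gamma H_\Gamma\langle Z,\nu\rangle,\label{first}\\
\Div\nabla^2w-d\Delta w=\Ric(\nabla w,\cdot)\quad\text{for every smooth function }w.\label{ricci}
\end{gather}

We also use Dirichlet's principle in the following form. Let $\Omega$ be a compact connected Riemannian manifold whose boundary is the disjoint union of smooth closed hypersurfaces $\Sigma\neq\emptyset$ and $T$, where $T$ may be empty. If $f>0$ and $\psi$ are smooth on $\Omega$, then there is a function $u$, smooth up to the boundary, with
\begin{equation}\label{bvp}
\Div(f^2\nabla u)=0\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\Sigma,\qquad \partial_\nu u=0\ \text{ on }T.
\end{equation}
It minimizes $\int_\Omega f^2|\nabla u|^2$ among $H^1$ functions equal to $\psi$ on $\Sigma$. The equation is Laplace's equation for the metric $f^{4/(n-2)}g$. Since $\Sigma$ and $T$ are disjoint, smoothness is the usual local regularity for the Dirichlet and Neumann problems \cite[Chapter 5, \S\S1 and 7]{T}.

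\section{Proof of the theorem}

The Euclidean case is a useful guide. There $u$ is the harmonic extension of $|x|^2/2$ from $\Sigma$, and $V=\nabla u$ turns out to be a constant vector, the centre of the sphere $\Sigma$.

\subsection*{Step 1: The ambient space}
Put
\[
f=h',\qquad X=h\,\partial_r,\qquad S=f\Ric-\nabla^2f+(\Delta f)\,g .
\]
A function $k(r)$ has Hessian $k''dr^2+hh'k'g_N$. Taking $k'=h$ shows that $\nabla_eX=fe$ for all $e$. Taking $k=f$ gives
\[
(\Delta f)g-\nabla^2f=(n-1)\frac{h'h''}{h}\,dr^2+\big(h^2h'''+(n-2)hh'h''\big)g_N .
\]
The Ricci tensor of a warped product is \cite[9.106]{Be}
\begin{equation}\label{ric}
\Ric=-(n-1)\frac{h''}{h}\,dr^2+\Ric_N-\big(hh''+(n-2)h'^2\big)g_N .
\end{equation}
Since $\frac12h^3K'=h^2h'''+(n-3)hh'h''+(n-2)h'(\rho-h'^2)$, we obtain
\[
S=h'\big(\Ric_N-(n-2)\rho\,g_N\big)+\tfrac12h^3K'g_N .
\]
Thus $S(X,\cdot)=0$, and $S\ge0$ by (H2) and (H3).

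\subsection*{Step 2: The domain and the vector field}
By (H1) we can fix $a$ with $0<a<\min_\Sigma r$ and
\begin{equation}\label{cut}
hh''-h'^2>0\quad\text{at }r=a .
\end{equation}
Every loop in $N\times(0,\bar r)$ can be pushed into $N\times\{a\}$, so its mod $2$ intersection number with $\Sigma$ is zero. Hence $\Sigma$ divides $N\times(0,\bar r)$ into two components. Let $U$ be the one that does not contain $\{r>\max_\Sigma r\}$, and set
\[
\Omega=(U\cup\Sigma)\cap\{r\ge a\}.
\]
Then $\Omega$ is compact, $f>0$ on $\Omega$, and $\partial\Omega=\Sigma\sqcup T$, where $T$ is either $N\times\{a\}$ or empty. It is connected, since each of its points is joined to $\Sigma$ by a radial segment. Let $\nu$ be its outward unit normal. At a point of $\Sigma$ where $r$ is maximal, $\nu=\partial_r$ and $\Sigma$ touches a slice from inside. So $H\ge(n-1)h'/h$ at that point, and the constant $H$ is positive.

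Choose $\psi(r)$ with $\psi'=h/f^2$, so that $X=f^2\nabla\psi$. Let $u$ solve \eqref{bvp}, and put $V=f^2\nabla u$. Then
\begin{equation}\label{V}
\Div V=0,\qquad V\text{ is tangent to }T,\qquad X-V=y\,\nu\ \text{ on }\Sigma
\end{equation}
for a smooth function $y$ on $\Sigma$.

\subsection*{Step 3: A divergence identity}
Define
\[
E=\nabla^2(fu)-u\nabla^2f=f\nabla^2u+df\otimes du+du\otimes df .
\]
By the second expression, the symmetric part of $\nabla V$ is $fE$. In particular $\tr E=0$. The first expression and \eqref{ricci} give
\[
\Div E=\Div E-d\tr E=\Ric\big(\nabla(fu)-u\nabla f,\cdot\big)-\nabla^2f(\nabla u,\cdot)+(\Delta f)\,du=S(\nabla u,\cdot).
\]
Since $S(X,\cdot)=0$ and $\tr E=0$, it follows that
\begin{equation}\label{div}
\Div\big(E(V-X,\cdot)\big)=S(\nabla u,V-X)+\langle E,fE-fg\rangle=f^2S(\nabla u,\nabla u)+f|E|^2 .
\end{equation}

\subsection*{Step 4: The boundary terms}
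Put $q=E(\nu,\nu)$. For $\Gamma=\Sigma$ or $T$ we have $\Div_\Gamma V=-fq$, because $\tr E=0$. By \eqref{V}, $\langle V,\nu\rangle=0$ on $T$, and hence $\int_\Sigma\langle V,\nu\rangle=\int_\Omega\Div V=0$. As $H$ is constant on $\Sigma$ and $f$ is a positive constant on $T$, \eqref{first} gives
\begin{equation}\label{mean}
\int_\Sigma fq=0,\qquad\int_Tq=0 .
\end{equation}

\emph{On $\Sigma$}, differentiate $y\nu=X-V$ in tangent directions, and then take the trace:
\begin{equation}\label{A}
yA=f\,(g-E)|_{T\Sigma},\qquad yH=f\,(n-1+q).
\end{equation}
Together with \eqref{mean}, this gives
\begin{equation}\label{outer}
\int_\Sigma E(V-X,\nu)=-\int_\Sigma yq=-\int_\Sigma\frac fH\big((n-1)q+q^2\big)=-\int_\Sigma\frac fH\,q^2 .
\end{equation}

\emph{On $T$}, we have $X=-h\nu$ and $du(X)=0$. Differentiating the latter along the tangent field $V$ gives $\nabla^2u(V,X)=-f\,du(V)$. Therefore
\[
E(V,X)=f\nabla^2u(V,X)+du(V)\,df(X)=(hh''-h'^2)\,f^2|\nabla u|^2 .
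\]
Since $h$ is constant on $T$, \eqref{mean} gives
\begin{equation}\label{inner}
\int_TE(V-X,\nu)=\int_T\Big(hq-\frac1hE(V,X)\Big)=-\int_T\frac{hh''-h'^2}{h}\,f^2|\nabla u|^2 .
\end{equation}

\subsection*{Step 5: Conclusion}
Integrate \eqref{div} over $\Omega$ and use \eqref{outer} and \eqref{inner}:
\begin{equation}\label{main}
\int_\Omega\Big(f|E|^2+f^2S(\nabla u,\nabla u)\Big)+\int_\Sigma\frac fH\,q^2+\int_T\frac{hh''-h'^2}{h}\,f^2|\nabla u|^2=0 .
\end{equation}
Every term is nonnegative, so $E=0$. Now \eqref{A} reads $yA=fg|_{T\Sigma}$ with $f>0$. Hence $\Sigma$ is umbilic.

Assume (H4) as well; we finish as in \cite{B}. Since $A=\frac H{n-1}g$ is parallel, the Codazzi equation shows that $\nu$ is an eigenvector of $\Ric$. By \eqref{ric}, $\partial_r$ is an eigenvector too, and every unit vector $e\perp\partial_r$ satisfies
\[
\Ric(e,e)-\Ric(\partial_r,\partial_r)\ge(n-2)\Big(\frac{h''}h+\frac{\rho-h'^2}{h^2}\Big)>0 .
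\]
So the eigenvalue of $\partial_r$ is simple, and $\langle\nu,\partial_r\rangle\in\{0,\pm1\}$. By continuity, $\nu=\partial_r$ near each maximum point of $r|_\Sigma$, so $r|_\Sigma$ is constant near such a point. The set of maximum points is therefore open and closed in $\Sigma$, and $\Sigma$ is a slice. \qed

\section{By-products}

The proof of the theorem is complete. We record what else it gives.

\subsection{Removing (H4)}\label{noH4}
\emph{Under \textup{(H1)--(H3)}, if $\Sigma$ encloses the horizon, then it is a slice.} This is the Alexandrov theorem of \cite{BFP}.

Here $T\ne\emptyset$. By \eqref{main} and \eqref{cut}, $V$ is a Killing field that vanishes on $T$. At a point of $T$ the skew-symmetric map $\nabla V$ vanishes on a hyperplane, so it is zero. A Killing field on a connected manifold is determined by its value and derivative at one point, so $V\equiv0$. By \eqref{V}, $X$ is normal to $\Sigma$, and $\Sigma$ is a slice.

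\subsection{Other inner ends}
Condition (H1) was used only to obtain \eqref{cut}. The theorem and \S\ref{noH4} therefore hold whenever $(\log h)''(a)>0$ for some $0<a<\min_\Sigma r$. The other conditions are needed only for $r\ge a$.

The proof also gives \cite[Theorem 1.4]{B}. There $M$ is a ball, $N$ is the unit sphere, $\rho=1$, and (H1) is replaced by $h=r\varphi(r^2)$ with $\varphi$ smooth and positive and $\varphi(0)=1$. The functions $f>0$ and $\psi$ are then smooth functions of $r^2$, and we take $\Omega$ to be the whole region enclosed by $\Sigma$, with $T=\emptyset$. Since $N$ is Einstein, the eigenvalue of $\partial_r$ is simple as soon as the expression in (H4) is nonzero.

\subsection{The Heintze--Karcher inequality}\label{HK}
Suppose that $H$ is positive but not necessarily constant, and put
\[
D(\Sigma)=\int_\Sigma\Big(\frac{(n-1)f}{H}-\langle X,\nu\rangle\Big).
\]
Only the first identity in \eqref{mean} is lost. In its place, \eqref{A} and $\int_\Sigma y=\int_\Sigma\langle X,\nu\rangle$ give $\int_\Sigma fq/H=-D(\Sigma)$. So \eqref{main} holds with right side $(n-1)D(\Sigma)$. Thus $D(\Sigma)\ge0$, and equality forces $\Sigma$ to be umbilic. These are Brendle's two Heintze--Karcher inequalities, because $\int_\Sigma\langle X,\nu\rangle$ equals $n\int_Uf$ if $T=\emptyset$, and $n\int_Uf+h(0)^n\operatorname{vol}(N,g_N)$ otherwise.

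\subsection{Contact with the horizon}\label{touch}
The theorem remains true if $\Sigma$ touches the horizon without being equal to it, a case not treated in \cite{B}.

Orient $\Sigma$ by continuity from its translates under $r\mapsto r+\epsilon$. As before $H>0$, so $\Sigma$ contains no open piece of the horizon, which is minimal. Let $\Sigma_t$ be a variation with normal speed $\eta$ supported in $\{r>0\}$. Applying \S\ref{HK} to translates of $\Sigma_t$ and letting $\epsilon\to0$ gives $D(\Sigma_t)\ge0$ for small $|t|$. Also $D(\Sigma)=0$, by \eqref{first} with $Z=X$. At $t=0$ we have
\[
\partial_tH=-\Delta_\Sigma\eta-\big(|A|^2+\Ric(\nu,\nu)\big)\eta,\qquad
\partial_t\,d\mu=H\eta\,d\mu,\qquad
\frac{d}{dt}\int_{\Sigma_t}\langle X,\nu\rangle=n\int_\Sigma f\eta .
\]
Using $\Delta_\Sigma f+H\partial_\nu f=\Delta f-\nabla^2f(\nu,\nu)$, we obtain
\[
0=\frac d{dt}\Big|_{t=0}D(\Sigma_t)=\frac{n-1}{H^2}\int_\Sigma\eta\,\Big(S(\nu,\nu)+f\,\Big|A-\frac H{n-1}g\Big|^2\Big).
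\]
Since $\eta$ is arbitrary, $\Sigma$ is umbilic on the dense set $\Sigma\cap\{r>0\}$, and hence everywhere. The argument using (H4) takes place near the maximum points of $r|_\Sigma$ and is unchanged.

\end{document}
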